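\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\title[Thomae formula with its constant for abelian covers]
{Thomae formula with its constant for all invariant divisors on abelian covers of $\mathbb{CP}^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{abstract}
Let $X$ be an abelian cover of $\mathbb{CP}^1$ and let $D$ be a divisor of degree $g-1$ on $X$, special or not, that is invariant under the Galois group. We compute the first non zero term of the Taylor series of the Riemann theta function at $D$, up to a root of unity of bounded order. For non special $D$ this determines the constant left open in the Thomae formulas of Bershadsky--Radul, Nakayashiki, Kopeliovich and Kopeliovich--Zemel, and proves the conjecture that a power of it does not depend on $D$. For special $D$ it gives derivative Thomae formulas of every order on every abelian cover. The proof compares two degenerations of a cover with twice as many branch points.
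\end{abstract}
\maketitle

\section{Introduction}
Let $x:X\to\mathbb{CP}^1$ be a connected Galois cover of genus $g\geq1$ whose group $A$ is abelian, of order $n$ and exponent $N$. Assume that it is branched at $\lambda_1,\dots,\lambda_m\in\mathbb{C}$ and not at $\infty$. Let $\sigma_i\in A$ be the monodromy around $\lambda_i$ and let $d_i$ be its order. Write $Z_i$ and $Z_\infty$ for the reduced fibres over $\lambda_i$ and $\infty$. For a character $\chi$ of $A$ define
$$\chi(\sigma_i)=e^{2\pi\ii\mu_{i\chi}},\quad 0\leq\mu_{i\chi}<1,\qquad \nu_\chi=\sum_i\mu_{i\chi},\qquad y_\chi=\prod_i(x-\lambda_i)^{\mu_{i\chi}}.$$
Given integers $0\leq\beta_i<d_i$, and writing $\{\cdot\}$ for the fractional part, put
$$q_{i\chi}=\Big\{\frac{\beta_i}{d_i}+\mu_{i\chi}\Big\}-\frac{d_i-1}{2d_i},\qquad \rho_\chi=\sum_iq_{i\chi},\qquad f_\chi=\prod_i(x-\lambda_i)^{q_{i\chi}}.$$
Call $\beta=(\beta_1,\dots,\beta_m)$ \emph{admissible} if $\rho_1\in\mathbb{Z}$, where $1$ is the trivial character. In that case all the $\rho_\chi$ are integers and
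$$D_\beta=\sum_i\beta_iZ_i-(\rho_1+1)Z_\infty$$
has degree $g-1$. Every $A$-invariant divisor of degree $g-1$ is equivalent to some $D_\beta$. We fix branches by $y_\chi\sim x^{\nu_\chi}$ and $f_\chi\sim x^{\rho_\chi}$ at a chosen point $\infty_0$ of $Z_\infty$. The functions $y_\chi$ and $f_\chi/f_\psi$ are single valued on $X$.

Take a canonical homology basis $a_j,b_j$, with normalized differentials $v=(v_1,\dots,v_g)$, period matrix $\tau$, Abel map $u$ and Riemann constant $K$. Let $C$ be the $g\times g$ matrix of $a$-periods of the differentials $x^hdx/y_\chi$, $0\leq h\leq\nu_\chi-2$. For a holomorphic differential $\omega$ and $\zeta\in\mathbb{C}^g$ put $\langle\omega,\zeta\rangle=\sum_j\zeta_j\oint_{a_j}\omega$. Our result is the following.

\begin{thm}\label{main}
Let $\beta$ be admissible, $e=u(D_\beta)+K$ and $r=\frac12\sum_\chi|\rho_\chi|$. Let $H(\zeta)$ be the $r\times r$ matrix with entries
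$$\Big\langle x^{h+h'}\frac{f_\chi}{f_\psi}\,dx,\ \zeta\Big\rangle,$$
whose rows are the pairs $(\chi,h)$ with $0\leq h<-\rho_\chi$ and whose columns are the pairs $(\psi,h')$ with $0\leq h'<\rho_\psi$. If $r=0$ put $\det H=1$. Then $\det H\not\equiv0$ and
$$\theta[e](\zeta,\tau)=\varepsilon\sqrt{\kappa\det C}\ \prod_{i<j}(\lambda_i-\lambda_j)^{\beta_{ij}+\frac{\gamma_{ij}}2}\ \frac{\det H(\zeta)}{n^r}+O(|\zeta|^{r+1}),$$
where $\beta_{ij}=\sum_\chi q_{i\chi}q_{j\chi}$, $\gamma_{ij}=\sum_\chi\mu_{i\chi}\mu_{j\chi}$, $\varepsilon^{16N^2}=1$ and
\begin{equation}\label{kappa}
\kappa=(2\pi)^{-g}\,n^{-\frac{g+1}2}\prod_{i=1}^md_i^{\frac{n}{4d_i}}.
\end{equation}
\end{thm}

For $n=2$ and $r\leq1$ these are the two formulas of Thomae \cite{Th}. The case $r=0$, with an unknown constant in place of $\varepsilon\sqrt\kappa$, was treated in \cite{BR} and \cite{Na} for non singular $Z_N$ curves, by Kopeliovich \cite{Ko} for fully ramified cyclic covers, and by Kopeliovich and Zemel \cite{KZ} for all abelian covers. The constant was computed for hyperelliptic curves (see \cite{Fa}), for one family of singular $Z_N$ curves by Enolski and Grava \cite{EG}, and for cyclic triple covers by Matsumoto and Terasoma \cite{MT}. Nakano \cite{Nk} recently found the constant in a related formula for fourfold covers with eight branch points. In general the constant remained unknown, and it is conjectured in \cite{KZ} that a power of it is the same for all $e$. Theorem \ref{main} evaluates it and proves the conjecture. For $r>0$ the only earlier results we know of, beyond Thomae's, are those of Bernatska \cite{Be} for hyperelliptic curves and of Enolski, Kopeliovich and Zemel \cite{EKZ} for first derivatives on non singular cyclic trigonal curves. Theorem \ref{main} covers every $A$ and every $r$.

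The idea of the proof is to double the cover. To each branch point we add a second one with the inverse monodromy and the complementary value of $\beta_i$. The resulting divisor is non special even if $D_\beta$ is special, so the variational method of \cite{Na} gives a Thomae formula for the double with an unknown constant. When each branch point collides with its partner, the double breaks into rational curves and the constant reduces to a count of spanning trees. When all the partners move to infinity, the double breaks into two copies of $X$, and Fay's determinant identity yields the square of the formula we want. Degeneration was used to find Thomae constants in \cite{Fa}, \cite{EG} and \cite{MT}, and our first degeneration extends the one in \cite{EG}. The new steps are the doubling, which avoids any evaluation at curves with complex multiplication, and its use for special divisors. Sections \ref{szego} and \ref{canonical} and Proposition \ref{constancy} give a short proof of results from \cite{Na,Ko,KZ}, in the form that we need.

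One reason to allow special divisors is that some cyclic covers have no non special invariant divisor at all \cite{GT}, so that the earlier formulas say nothing about them. Theorem \ref{main} gives a formula for every cyclic cover (Remark \ref{cyclic}).

A different approach, through quotients of theta functions, is developed in \cite{FZ} and \cite{Z}. It compares the theta constants of a fully ramified cyclic cover with one another, but does not give their common factor. One thing is left open here: the root of unity $\varepsilon$ depends on the homology basis and on the branches, and we only bound its order.

\section{Divisors of degree $g-1$ on a Riemann surface}
In this section $X$ is any compact Riemann surface of genus $g\geq 1$, with canonical class $K_X$. Let $D$ be a divisor of degree $g-1$, and write $e=u(D)+K=\tau e'+e''$ with $e',e''$ real. Then
$$\theta[e](\zeta,\tau)=\sum_{k\in\mathbb{Z}^g}\exp\big(\pi\ii\,(k+e')^t\tau(k+e')+2\pi\ii\,(k+e')^t(\zeta+e'')\big).$$
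We quote the classical results that will be used.

\begin{thm}[Riemann, Kempf; {\cite{Ke}, \cite[Ch.~VI]{ACGH}}]\label{kempf}
Let $\eta_1,\dots,\eta_r$ and $\eta^*_1,\dots,\eta^*_r$ be bases of $H^0(D)$ and $H^0(K_X-D)$. Then $\det\langle\eta_k\eta_l^*,\zeta\rangle\not\equiv0$, and for some $c\neq0$
$$\theta[e](\zeta,\tau)=c\det\langle\eta_k\eta_l^*,\zeta\rangle+O(|\zeta|^{r+1}).$$
\end{thm}

\begin{thm}[{\cite[Ch.~V, \S1]{Ig}}]\label{transf}
Suppose that $e',e''\in\frac1{2N}\mathbb{Z}^g$. Let $C$ be the matrix of $a$-periods of a fixed basis of holomorphic differentials, and regard $\zeta$ as the linear form $\langle\cdot,\zeta\rangle$. Then a change of the homology basis, or of the representative of $e$, multiplies $\theta[e](\zeta,\tau)/\sqrt{\det C}$ by an $8N^2$-th root of unity and by the exponential of a quadratic form in $\zeta$.
\end{thm}

The root of unity in the transformation formula is an eighth root times $e^{2\pi\ii\phi}$, where $2\phi$ is a polynomial of degree two in $e',e''$ with integer coefficients. This accounts for the order $8N^2$.

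By a \emph{half differential} we mean a multivalued expression $h\sqrt{dx}$ whose branches differ by constant factors of modulus one. It has a well defined divisor. Let $E$ be the prime form and let $B=d_Pd_Q\log E(P,Q)$ be the canonical differential, which has zero $a$-periods. Throughout, $x_1=x(P)$ and $x_2=x(Q)$. In a local coordinate $x$,
$$B=\Big(\frac1{(x_1-x_2)^2}+b(P)+O(x_1-x_2)\Big)dx_1dx_2,$$
and this defines $b$. For tuples $P=(P_1,\dots,P_s)$ and $Q=(Q_1,\dots,Q_s)$ put
$$w=\sum_k\int_{Q_k}^{P_k}v,\qquad \EE(P,Q)=\frac{\prod_{k<l}E(P_k,P_l)E(Q_l,Q_k)}{\prod_{k,l}E(P_k,Q_l)}.$$
Suppose that $P_k,Q_k\in U_k$, where the $U_k$ are disjoint coordinate discs. Integrating $B$ twice gives, in these coordinates,
\begin{equation}\label{prime}
\EE(P,Q)=\pm\prod_k\frac1{x(P_k)-x(Q_k)}\cdot\exp\Big(\frac12\sum_{k,l}\int_{Q_k}^{P_k}\!\!\int_{Q_l}^{P_l}B_{kl}\Big),
\end{equation}
where $B_{kl}=B$ for $k\neq l$ and $B_{kk}=B-dx_1dx_2/(x_1-x_2)^2$.

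If $\theta[e](0)\neq0$, the Szeg\H{o} kernel
$$S[e](P,Q)=\frac{\theta[e]\big(\int_Q^Pv\big)}{\theta[e](0)E(P,Q)}$$
is a half differential in each variable. Fay's identity \cite[Cor.~2.19]{Fa} states that
\begin{equation}\label{fay}
\theta[e](w)\,\EE(P,Q)=\pm\,\theta[e](0)\det\big(S[e](P_k,Q_l)\big).
\end{equation}

\begin{lem}\label{class}
For any $D$, if $\theta[e](w)\EE(P,Q)$ does not vanish identically in $P_1$, then its divisor in $P_1$ is equivalent to $K_X-D$.
\end{lem}
\begin{proof}
By Riemann's theorem the divisor of $\theta[e](w)$ is equivalent to $K_X-D-\sum_{k>1}P_k+\sum_kQ_k$. The divisor of $\EE$ is $\sum_{k>1}P_k-\sum_kQ_k$.
\end{proof}

\begin{lem}\label{limit}
Let $\tau_t$, $t>0$, be period matrices divided into blocks $\tau_t^{11},\tau_t^{12},\tau_t^{22}$, and split vectors and characteristics accordingly. Suppose that, as $t\to0$, the block $\tau_t^{11}$ tends to $\tau_0$ with $\im\tau_0>0$, the block $\tau^{12}_t$ is bounded, the least eigenvalue of $\im\tau_t^{22}$ tends to $\infty$, and $\zeta_t\to(\zeta_1,\zeta_2)$. Fix $e',e''$. Then $\theta[e](\zeta_t,\tau_t)$ tends to $\theta[e_1](\zeta_1,\tau_0)$ if $e'_2=0$, and to $0$ if $e'_2$ is not integral. If the first block is empty, $\theta[e_1]$ is to be read as $1$.
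\end{lem}
\begin{proof}
For small $t$ we have $\im\tau_t\geq\mathrm{diag}(\frac12\im\tau_0,L_tI)$ with $L_t\to\infty$. So we may pass to the limit term by term, and only the terms with $k_2+e'_2=0$ survive.
\end{proof}

\begin{rmk}\label{fatou}
For a real vector $c$ we have $c^t(\im\tau)c=\frac\ii2\int\omega\wedge\bar\omega$, where $\omega=\sum c_jv_j$. Suppose that the normalized differentials of the second block converge on compact subsets of a fixed punctured surface, and that every non zero real combination of their limits has a pole. Then the eigenvalue hypothesis of Lemma \ref{limit} holds. To see this, apply Fatou's lemma along any convergent sequence of unit vectors $c$.
\end{rmk}

\section{Abelian covers}
We return to the notation of the introduction, and abbreviate
$$p_{ij}=\beta_{ij}+\frac{\gamma_{ij}}2,\qquad \Pi=\prod_{i<j}(\lambda_i-\lambda_j)^{p_{ij}}.$$
The $\sigma_i$ generate $A$ and have product $1$. Together with the $\lambda_i$ they determine the cover, and $2g-2=-2n+n\sum_i(1-1/d_i)$. A divisor $\sum\beta_iZ_i-hZ_\infty$ therefore has degree $g-1$ exactly when $h=\rho_1+1$. Since $d_iZ_i$ and all unramified fibres are equivalent to $Z_\infty$, every invariant divisor of degree $g-1$ is equivalent to some $D_\beta$, as stated above.

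As $\chi$ varies, both $\mu_{i\chi}$ and $\{\beta_i/d_i+\mu_{i\chi}\}$ take each of the values $0,\frac1{d_i},\dots,\frac{d_i-1}{d_i}$ exactly $n/d_i$ times. Hence
\begin{equation}\label{sums}
\sum_\chi q_{i\chi}=0,\qquad 2\sum_\chi q_{i\chi}^2=\frac{n(d_i^2-1)}{6d_i^2}=\sum_\chi\mu_{i\chi}(1-\mu_{i\chi}).
\end{equation}
It follows that $\sum_\chi\rho_\chi=0$, and that
\begin{equation}\label{row}
\sum_{j\neq i}2p_{ij}=2\sum_\chi q_{i\chi}\rho_\chi+\sum_\chi\mu_{i\chi}(\nu_\chi-1).
\end{equation}
Summing over $i$ we get
\begin{equation}\label{total}
\sum_{i<j}2p_{ij}=\sum_\chi\rho_\chi^2+\frac12\sum_\chi\nu_\chi(\nu_\chi-1).
\end{equation}

We have $y_\chi\circ\sigma=\chi(\sigma)y_\chi$ for $\sigma\in A$, and $\nu_\chi$ is a positive integer for $\chi\neq1$. The differentials $x^hdx/y_\chi$ with $0\leq h\leq\nu_\chi-2$ are holomorphic and independent. There are $\sum_{\chi\neq1}(\nu_\chi-1)=g$ of them, so they form a basis.

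Now introduce the half differentials
$$\varphi_\chi=f_\chi\sqrt{dx},\qquad\varphi_\chi^*=f_\chi^{-1}\sqrt{dx}.$$
Their branches are always chosen so that $\varphi_\chi\varphi_\chi^*=dx$ and so that $\varphi_\chi/\varphi_1$ is the single valued function $f_\chi/f_1$. The group $A$ acts on this function through $\chi$. The next proposition is the vanishing theorem of \cite{Ac,Ko,KZ}, with explicit bases.

\begin{prop}\label{sections}
The half differentials $x^h\varphi_\chi$ with $0\leq h<-\rho_\chi$ form a basis $\eta_1,\dots,\eta_r$ of $H^0(D_\beta)$. Those of the form $x^h\varphi^*_\chi$ with $0\leq h<\rho_\chi$ form a basis $\eta^*_1,\dots,\eta^*_r$ of $H^0(K_X-D_\beta)$.
\end{prop}
\begin{proof}
The order of $\varphi_\chi$ is $d_i\{\beta_i/d_i+\mu_{i\chi}\}$ on $Z_i$ and $-\rho_\chi-1$ on $Z_\infty$. In particular $\varphi_1$ has divisor $D_\beta$, and $H^0(D_\beta)$ is the space of holomorphic multiples of $\varphi_1$ by meromorphic functions. Decomposing the functions under $A$, we see that this space is spanned by holomorphic elements $R(x)\varphi_\chi$ with $R$ rational. The order of $\varphi_\chi$ on $Z_i$ lies in $[0,d_i-1]$, so holomorphy means that $R$ is a polynomial of degree less than $-\rho_\chi$. The order of $\varphi_\chi^*$ on $Z_i$ lies in the same interval, and its order on $Z_\infty$ is $\rho_\chi-1$, which gives the second basis. Both bases have $r$ elements because $\sum\rho_\chi=0$.
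\end{proof}

Thus $H(\zeta)=(\langle\eta_k\eta_l^*,\zeta\rangle)$. By Theorem \ref{kempf}, $\det H\not\equiv0$ and there is a number $\alpha\neq0$ such that
\begin{equation}\label{alpha}
\theta[e](\zeta,\tau)=\alpha\sqrt{\det C}\ \Pi\ n^{-r}\det H(\zeta)+O(|\zeta|^{r+1}).
\end{equation}
What has to be proved is that $\alpha^{16N^2}=\kappa^{8N^2}$.

\begin{lem}\label{welldef}
The vectors $e',e''$ lie in $\frac1{2N}\mathbb{Z}^g$, and are constant when the $\lambda_i$ and the homology basis vary continuously. For fixed $\sigma_i$ and $\beta_i$, the number $\alpha^{8N^2}$ is a single valued holomorphic function on the space of distinct $\lambda_1,\dots,\lambda_m$. It is invariant under a common translation of the $\lambda_i$.
\end{lem}
\begin{proof}
The function $f_1^{2N}$ is rational in $x$ and has divisor $2ND_\beta-N\,\mathrm{div}(dx)$. Hence $2Ne=0$ in the Jacobian, which gives the first statement. Locally $\tau$, $C$ and $H$ are holomorphic in the $\lambda_i$, and therefore so is $\alpha$.

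Changing $\infty_0$ or the order of the bases multiplies $\det C$ and $\det H$ by $2N$-th roots of unity. Since $4N^2p_{ij}\in\mathbb{Z}$, the power $\Pi^{8N^2}$ does not depend on the branches or on the order of the $\lambda_i$. The remaining choices are covered by Theorem \ref{transf}. Finally, a translation of $x$ changes all our bases by unipotent matrices.
\end{proof}

\begin{rmk}\label{cyclic}
If $A=\langle\sigma\rangle$ is cyclic, the degrees $n/d_i$ of the $Z_i$ have no common factor, so an admissible $\beta$ exists. Moreover every class of degree $g-1$ fixed by $A$ contains some $D_\beta$. Indeed, if $\sigma D-D$ is the divisor of a function, we may scale that function to have norm $1$, and Hilbert's Theorem 90 then gives an invariant divisor equivalent to $D$.
\end{rmk}

\section{Examples}
Before proving Theorem \ref{main} we write out some cases of it.

Let $X$ be the curve $y^N=\prod(x-\lambda_i)^{R_i}$ with $(R_i,N)=1$ and $\sum R_i\equiv0\bmod N$, as in \cite{Ko}. Then $n=d_i=N$, $2g=(N-1)(m-2)$, and the $\mu_{i\chi}$ are the numbers $\{kR_i/N\}$ for $0\leq k<N$. So $\beta_{ij}$ and $\gamma_{ij}$ agree with those of \cite{Ko}, and the divisors considered there are those with $r=0$.

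\begin{cor}
For these curves, if $\sum_i\{(\beta_i+kR_i)/N\}=m(N-1)/2N$ for all $k$, then
$$\theta[e](0,\tau)^2=\frac{\varepsilon^2\det C}{(2\pi)^g\,N^{(N-2)(m-2)/4}}\prod_{i<j}(\lambda_i-\lambda_j)^{2\beta_{ij}+\gamma_{ij}}.$$
\end{cor}

For a general abelian cover and $r=0$, the constant $\alpha_e$ of \cite{KZ} is $\pm\alpha^{4N}$. We obtain the statement conjectured there.

\begin{cor}
For every non special invariant divisor of degree $g-1$ we have $\alpha_e^{4N}=\kappa^{8N^2}$. In particular this power does not depend on $e$.
\end{cor}

For $n=2$ we have $\kappa=(2\pi)^{-g}$. Let $\beta$ be the indicator of a set $I$ of $g+1-2r$ branch points, with complement $J$, and write $\Delta$ for the Vandermonde determinant. The leading term of $\theta[e]$ is
$$\varepsilon\sqrt{\frac{\det C}{(2\pi)^g}}\ \Delta(I)^{\frac14}\Delta(J)^{\frac14}\det\Big(\Big\langle x^{h+h'}\prod_{i\in I}(x-\lambda_i)\frac{dx}{2y},\ \zeta\Big\rangle\Big)_{0\leq h,h'<r}.$$
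For $r\leq 1$ these are Thomae's formulas. For larger $r$ this expresses the derivatives computed in \cite{Be} by a Hankel determinant.

Two cases of genus one can be checked against classical values. For $y^3=x^3-1$ and $\beta=0$ we have $r=1$, $p_{ij}=\frac12$, $H=C\zeta$ and $\kappa=3^{-1/4}/2\pi$. With $\tau=e^{2\pi\ii/3}$ we have $|C|=\Gamma(\frac13)^2/\Gamma(\frac23)$, and the theorem gives the known value
$$|\theta[e]'(0,\tau)|=3^{3/8}\,\Gamma(\tfrac13)^{9/2}/(2\pi)^2.$$
For $A=(\mathbb{Z}/2)^2$ with monodromies $\sigma,\sigma,\sigma',\sigma'$ and $\beta=(1,0,1,0)$, we have $r=0$ and $\kappa=1/2\pi$. Combined with the formula for the elliptic quotient, the theorem becomes Landen's identity $\vartheta_4(2\tau)^2=\vartheta_3(\tau)\vartheta_4(\tau)$.

\section{Algebraic form of the Szeg\H{o} kernel}\label{szego}
For any admissible $\beta$ put
$$S_\beta(P,Q)=\frac1n\sum_\chi\frac{\varphi^*_\chi(P)\,\varphi_\chi(Q)}{x_1-x_2}.$$
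Its divisor is equivalent to $K_X-D_\beta$ in $P$, and to $D_\beta$ in $Q$.

\begin{prop}\label{szegoprop}
If $r=0$ then $S[e]=S_\beta$.
\end{prop}
\begin{proof}
All the $\rho_\chi$ vanish. Fix a general $Q$ and consider $S_\beta$ as a function of $P$. It is holomorphic on each $Z_i$. On $Z_\infty$ the simple poles of the $\varphi_\chi^*$ are cancelled by $1/(x_1-x_2)$. At $P=\sigma Q$ with $\sigma\neq1$ the numerator vanishes, because $\sum_\chi\bar\chi(\sigma)=0$. So the only pole is at $Q$, with leading term $1/(x_1-x_2)$.

The kernel $S[e]$ has the same pole, and by Lemma \ref{class} its divisor is in the same class. As $h^0(K_X-D_\beta+Q)=1$, the two divisors coincide. The quotient $S[e]/S_\beta$ is therefore holomorphic with single valued modulus. Hence it is constant, and it equals $1$ at $P=Q$.
\end{proof}

\begin{cor}\label{hessian}
If $r=0$ then, with primes denoting derivatives in $x$,
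$$\frac1{\theta[e](0)}\sum_{j,k}\frac{\partial^2\theta[e]}{\partial\zeta_j\partial\zeta_k}(0)\,v_jv_k=\Big(\frac1n\sum_\chi\Big(\frac{f_\chi'}{f_\chi}\Big)^2-b\Big)dx^2 .$$
\end{cor}
\begin{proof}
By \eqref{sums}, $\sum_\chi f_\chi'/f_\chi=0$. Hence, in the coordinate $x$,
$$(x_1-x_2)S_\beta=1+\frac1{2n}\sum_\chi\Big(\frac{f'_\chi}{f_\chi}\Big)^2(x_1-x_2)^2+\cdots.$$
By \eqref{prime}, $E/(x_1-x_2)=1-\frac b2(x_1-x_2)^2+\cdots$. The product of these two series is $\theta[e](\int_Q^Pv)/\theta[e](0)$. The terms of first order show that the gradient of $\theta[e]$ vanishes at $0$. The terms of second order then give the formula.
\end{proof}

\section{Algebraic form of the canonical differential}\label{canonical}
Define
$$\xi(P,Q)=\frac1n\,d_Q\sum_\chi\frac{y_\chi(Q)}{y_\chi(P)}\,\frac{dx_1}{x_1-x_2}.$$
Let $Q$ be unramified and not over $\infty$. As a differential in $P$, $\xi$ is holomorphic on each $Z_i$. It is holomorphic on $Z_\infty$ because $\nu_\chi\geq1$ for $\chi\neq1$, while the trivial character contributes $dx_1dx_2/n(x_1-x_2)^2$. It is holomorphic at $\sigma Q$ for $\sigma\neq1$, by orthogonality of characters. Near the diagonal
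$$\xi=\Big(\frac1{(x_1-x_2)^2}+b_\xi+O(x_1-x_2)\Big)dx_1dx_2,\qquad b_\xi=-\frac1{2n}\sum_\chi\frac{y_\chi''}{y_\chi}.$$
So $B-\xi$ is holomorphic in $P$, and comparing $a$-periods gives
\begin{equation}\label{B}
B(P,Q)=\xi(P,Q)-\sum_jv_j(P)\oint_{a_j}\xi(\cdot,Q).
\end{equation}
Write $\partial_i$ for $\partial/\partial\lambda_i$ at fixed $x$, and $\Res_{Z_i}$ for the sum of the residues at the points of $Z_i$.

\begin{prop}\label{resb}
$\displaystyle\Res_{Z_i}b\,dx=-\partial_i\log\det C-\sum_{j\neq i}\frac{\gamma_{ij}}{\lambda_i-\lambda_j}$.
\end{prop}
\begin{proof}
For a holomorphic differential $\omega$ put $T\omega(P)=\Res_{Q\in Z_i}\xi(P,Q)\,\omega(Q)/dx_2$. Choose the cycles $a_j$ to avoid $Z_i$. By \eqref{B},
$$\Res_{Z_i}b\,dx=\Res_{Z_i}b_\xi\,dx-\sum_j\oint_{a_j}Tv_j .$$
Since $y_\chi'/y_\chi=\sum_j\mu_{j\chi}/(x-\lambda_j)$, the first term on the right is $-\sum_{j\neq i}\gamma_{ij}/(\lambda_i-\lambda_j)$.

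To compute $T\omega$ for $\omega=x^hdx/y_\chi$, integrate by parts in $Q$. The residues of a differential with a non trivial character add up to zero over $Z_i$. So only the term of $\xi$ belonging to $\chi$ contributes, and
$$T\omega=-\frac{dx_1}{y_\chi(P)}\Res_{x_2=\lambda_i}\Big(hx_2^{h-1}-\sum_j\frac{\mu_{j\chi}x_2^h}{x_2-\lambda_j}\Big)\frac{dx_2}{x_1-x_2}=\frac{\mu_{i\chi}\lambda_i^h\,dx_1}{(x_1-\lambda_i)\,y_\chi(P)}.$$
Therefore
$$\partial_i\omega-T\omega=\mu_{i\chi}\,\frac{x^h-\lambda_i^h}{x-\lambda_i}\,\frac{dx}{y_\chi},$$
which is a combination of basis elements with the same $\chi$ and smaller $h$. The matrix of $a$-periods of the $T\omega$ is thus $\partial_iC-LC$ with $L$ strictly triangular. Hence $\sum_j\oint_{a_j}Tv_j=\mathrm{tr}\,C^{-1}(\partial_iC-LC)=\partial_i\log\det C$.
\end{proof}

\section{Variational formula and the constant for doubled covers}
Rauch's variational formula (\cite{Ra}; see \cite{Na,KZ} for the present setting) reads
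$$\partial_i\tau_{jk}=2\pi\ii\,\Res_{Z_i}\frac{v_jv_k}{dx}.$$
It is the bilinear relation for $v_k$ and the differential $\partial_iv_j$, which has zero $a$-periods and the same principal parts on $Z_i$ as $-d(v_j/dx)$.

\begin{prop}\label{constancy}
If $r=0$ then $\alpha^{8N^2}$ does not depend on the $\lambda_i$.
\end{prop}
\begin{proof}
The vectors $e',e''$ are locally constant. The heat equation, Rauch's formula, Corollary \ref{hessian} and Proposition \ref{resb} give
\begin{align*}
\partial_i\log\theta[e](0)&=\frac1{4\pi\ii\,\theta[e](0)}\sum_{j,k}\frac{\partial^2\theta[e]}{\partial\zeta_j\partial\zeta_k}(0)\,\partial_i\tau_{jk}
=\frac12\Res_{Z_i}\Big(\frac1n\sum_\chi\Big(\frac{f_\chi'}{f_\chi}\Big)^2-b\Big)dx\\
&=\frac12\partial_i\log\det C+\sum_{j\neq i}\frac{p_{ij}}{\lambda_i-\lambda_j}.
\end{align*}
So $\partial_i\log\alpha=0$. The space of distinct $\lambda_1,\dots,\lambda_m$ is connected, and Lemma \ref{welldef} completes the proof.
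\end{proof}

\begin{defn}
Let $\beta$ be admissible, with any value of $r$. A \emph{double} of $(X,\beta)$ is an $A$-cover $\wt X$ branched at $2m$ points $\lambda_i,\lambda_i'$. The point $\lambda_i$ carries the data $(\sigma_i,\beta_i)$, and $\lambda_i'$ carries the data $(\sigma_i^{-1},d_i-1-\beta_i)$.
\end{defn}

Objects attached to the double are marked with a tilde. At $\lambda_i'$ the numbers $\mu_{i\chi}$ and $q_{i\chi}$ are replaced by $\mu_{i\bar\chi}$ and $-q_{i\chi}$. Hence $\wt\rho_\chi=0$ for all $\chi$, and $\wt r=0$. Put
$$I_\chi=\{i:\chi(\sigma_i)\neq1\},\qquad m_\chi=|I_\chi|.$$
Then $\wt\nu_\chi=\nu_\chi+\nu_{\bar\chi}=m_\chi$ and $\wt g=2g+n-1$. The number \eqref{kappa} for the double is
\begin{equation}\label{kappadouble}
\wt\kappa=(2\pi)^{-\wt g}\,n^{-\frac{\wt g+1}2}\prod_{i=1}^md_i^{\frac n{2d_i}}=\frac{\kappa^2}{(2\pi)^{n-1}\,n^{\frac n2-1}}.
\end{equation}

\begin{prop}\label{doubleconst}
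For every double we have $|\wt\alpha|^2=\wt\kappa$.
\end{prop}
\begin{proof}
By Proposition \ref{constancy} we may take $\lambda_i'=\lambda_i+t$ and let $t\to0^+$. Draw a fixed small circle around each $\lambda_i$, enclosing $\lambda_i'$. These circles have trivial monodromy, and their $mn$ lifts cut $\wt X$ into pieces of two kinds. Over the exterior of the circles there are $n$ sheets, indexed by $\sigma\in A$ so that the sheet $\sigma$ contains $\sigma\infty_0$. Over the $i$-th disc there is one piece for each coset of $\langle\sigma_i\rangle$. It is attached to the $d_i$ sheets of that coset, and it has genus zero by the Riemann--Hurwitz formula.

Let $\mathcal G$ be the graph whose vertices are the pieces and whose edges are the lifted circles. Choose a spanning tree. The $\wt g$ circles outside the tree can serve as the $a$-cycles.

By Cauchy's theorem, the periods of a holomorphic differential along all $mn$ circles form a vector in $H_1(\mathcal G,\mathbb{C})\subset\mathbb{C}^{mn}$. Its coordinates in the basis of fundamental cycles of the tree are the $a$-periods. By the matrix-tree theorem, the Gram determinant of the fundamental cycles is the number $T$ of spanning trees of $\mathcal G$. Consequently
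$$|\det\wt C|^2=G/T,$$
where $G$ is the Hermitian Gram determinant of the period vectors of the differentials $x^hdx/\wt y_\chi$.

We compute $T$ from the Laplacian of $\mathcal G$. Its block on the pieces over the discs is diagonal, with determinant $\prod d_i^{n/d_i}$. The Schur complement of this block is the operator $m-\sum_i\pi_i$ on $\mathbb{C}^A$, where $\pi_i$ is the average over $\langle\sigma_i\rangle$. Its eigenvalues are the $m_\chi$, and its kernel consists of the constants. Deleting one sheet, we get
$$T=\frac1n\prod_id_i^{n/d_i}\prod_{\chi\neq1}m_\chi .$$

Next we compute the limit of $G$. Let $W_\chi=\prod_{i\in I_\chi}(x-\lambda_i)$, and let $\Delta_\chi$ be the Vandermonde determinant of its roots. On the sheet $\sigma$ we have $\wt y_\chi\to\chi(\sigma)W_\chi$. So the period of $x^hdx/\wt y_\chi$ along the $i$-th circle on this sheet tends to $2\pi\ii\,\bar\chi(\sigma)\lambda_i^h/W_\chi'(\lambda_i)$ if $i\in I_\chi$, and to $0$ otherwise. The vectors belonging to different characters are orthogonal. The matrix $(\lambda_i^h/W_\chi'(\lambda_i))$, with $0\leq h\leq m_\chi-2$ and $i\in I_\chi$, has $m_\chi$ maximal minors, each of modulus $1/|\Delta_\chi|$. By the Cauchy--Binet formula,
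$$G\to\prod_{\chi\neq1}(4\pi^2n)^{m_\chi-1}\,m_\chi\,|\Delta_\chi|^{-2}.$$
Since $\sum_{\chi\neq1}(m_\chi-1)=\wt g$, we conclude that
$$|\det\wt C|\to\wt\kappa^{-1}\prod_{\chi\neq1}|\Delta_\chi|^{-1}.$$

In $\wt\Pi^2$ the exponent of $\lambda_i-\lambda_i'$ is $\sum_\chi\big(\mu_{i\chi}(1-\mu_{i\chi})-2q_{i\chi}^2\big)$, which vanishes by \eqref{sums}. For $i<j$, the exponents of the four differences between $\lambda_i,\lambda_i'$ and $\lambda_j,\lambda_j'$ add up to
$$\sum_\chi(\mu_{i\chi}+\mu_{i\bar\chi})(\mu_{j\chi}+\mu_{j\bar\chi})=\#\{\chi:\ i,j\in I_\chi\}.$$
Hence $|\wt\Pi|^2\to\prod_{\chi\neq1}|\Delta_\chi|$, and \eqref{alpha} gives
$$|\theta[\wt e](0)|^2\to|\wt\alpha|^2/\wt\kappa\neq0.$$

On the other hand, $\wt C$ has an invertible limit, so the normalized differentials converge on the sheets. A non zero combination of their limits has a non zero $a$-period, and hence a pole. By Remark \ref{fatou} and Lemma \ref{limit}, with an empty first block, $|\theta[\wt e](0)|$ tends to $0$ or to $1$. Therefore $|\wt\alpha|^2=\wt\kappa$.
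\end{proof}

\section{Splitting the double and Thomae for all invariant divisors}
By Lemma \ref{welldef} we may assume that no $\lambda_i$ is zero. For small $t>0$ take the double with $\lambda_i'=1/(t\lambda_i)$, and put $x'=1/(tx)$.

The $n$ lifts of the circle $|x|=t^{-1/2}$ cut $\wt X$ into two parts. The part $X^+$ over $|x|\leq t^{-1/2}$ is a copy of the corresponding part of $X$. In the coordinate $x'$, the other part $X^-$ is branched at the $\lambda_i$ with monodromies $\sigma_i^{-1}$. So it is a second copy of the same part of $X$, with $x'$ in the role of $x$ and with the inverse action of $A$. We choose the identifications so that one of the $n$ circles, $c_1$, surrounds $\infty_0$ in both copies, and we put $c_\sigma=\sigma c_1$.

As $t\to0$, each copy exhausts $X\setminus Z_\infty$. Limits on $X^\pm$ are uniform on compact sets that avoid the fibres over $0$, $\infty$ and the $\lambda_i$. As $a$-cycles of $\wt X$ we take the copies $a_j^\pm$ of the $a_j$, together with the $c_\sigma$ for $\sigma\neq1$. As the first $2g$ of the $b$-cycles we take the copies $b_j^\pm$.

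Let $\hat y_\chi$ and $\hat f_\chi$ be the constant multiples of $\wt y_\chi$ and $\wt f_\chi$ obtained by replacing each factor $x-\lambda_i'$ with $1-t\lambda_ix$. For $x$ near $0$ put
$$Y_\chi(x)=\prod_i(1-\lambda_ix)^{\mu_{i\chi}},\qquad F_\chi(x)=\prod_i(1-\lambda_ix)^{q_{i\chi}},$$
with value $1$ at $0$. Near $\infty_0$ we have $y_\chi=x^{\nu_\chi}Y_\chi(1/x)$ and $f_\chi=x^{\rho_\chi}F_\chi(1/x)$. Continuing from $c_1$ to both sides, we find
\begin{equation}\label{sides}
\begin{aligned}
\hat y_\chi&=y_\chi(x)\,Y_{\bar\chi}(tx),&\hat f_\chi&=f_\chi(x)/F_\chi(tx)&&\text{on }X^+,\\
\hat y_\chi&=\frac{y_{\bar\chi}(x')\,Y_\chi(tx')}{(tx')^{\nu_\chi}\,x'^{\,\nu_{\bar\chi}}},\quad&\hat f_\chi&=t^{-\rho_\chi}F_\chi(tx')/f_\chi(x')\quad&&\text{on }X^-.
\end{aligned}
\end{equation}
Finally put $\varrho=\frac12\sum_\chi\rho_\chi^2$.

\begin{lem}\label{split}
As $t\to0$ the following hold.
\begin{enumerate}
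\item $|\theta[\wt e](0)|\sim\kappa\,|\det C|\,|\Pi|^2\,t^{\varrho}$.
\item The normalized differentials converge on $X^\pm$. The matrix $\wt\tau$ satisfies the hypotheses of Lemma \ref{limit}, with $\tau_0=\mathrm{diag}(\tau,\tau)$. The differential dual to $a_j^\pm$ tends to $v_j$ on $X^\pm$ and to $0$ on $X^\mp$.
\item $\wt B$ tends to $B$ on $X^\pm\times X^\pm$, and to $0$ on $X^\mp\times X^\pm$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\hat C$ be the matrix of $a$-periods of the basis
$$\omega_{\chi,h}=x^{\nu_\chi+h-1}dx/\hat y_\chi,\qquad\chi\neq1,\quad1-\nu_\chi\leq h\leq\nu_{\bar\chi}-1.$$
By \eqref{sides}, on $X^-$ we have
$$\omega_{\chi,h}=-t^{-h}\,\frac{x'^{\,\nu_{\bar\chi}-h-1}\,dx'}{y_{\bar\chi}(x')\,Y_\chi(tx')}.$$
The $\omega_{\chi,h}$ with $h<0$ tend to our basis of holomorphic differentials on $X^+$, and to $0$ on $X^-$. The $t^h\omega_{\chi,h}$ with $h>0$ tend, up to sign, to that basis on $X^-$, and to $0$ on $X^+$. In both cases the periods along the $c_\sigma$ tend to $0$. The $\omega_{\chi,0}$ converge on both copies, and their periods along $c_\sigma$ tend to $\pm2\pi\ii\,\bar\chi(\sigma)$, with a common sign.

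The character table has determinant of modulus $n^{n/2}$, and its inverse has $(1,1)$ entry $1/n$. So $|\det(\bar\chi(\sigma))_{\chi,\sigma\neq1}|=n^{n/2-1}$. The period matrix of the rescaled basis therefore has an invertible block triangular limit, and
\begin{equation}\label{Chat}
|\det\hat C|\sim(2\pi)^{n-1}n^{\frac n2-1}\,|\det C|^2\ t^{-\frac12\sum_\chi\nu_\chi(\nu_\chi-1)}.
\end{equation}

It follows that the normalized differentials converge. Their limits have at most simple poles on $Z_\infty$, with residues given by the periods along the $c_\sigma$. The limits of the first $2g$ are thus holomorphic, and are determined by their $a_j^\pm$-periods. Every non zero combination of the other limits has a pole. Integrating along the $b_j^\pm$ and using Remark \ref{fatou}, we get (2).

For (1), we use \eqref{row} on the double, where $\wt\rho_\chi=0$. It shows that $|\det\wt C|\,|\wt\Pi|^2$ is unchanged if we multiply one linear factor of the $\wt y_\chi$ by a constant, and multiply the differences involving its root by the same constant. So we may replace $\wt C$ by $\hat C$, if we also replace $\lambda_i-\lambda_j'$ by $1-t\lambda_i\lambda_j$ and $\lambda_i'-\lambda_j'$ by $t(\lambda_i-\lambda_j)$. The exponent of the last difference in $\wt\Pi$ is again $p_{ij}$. By Proposition \ref{doubleconst},
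$$|\theta[\wt e](0)|^2\sim\wt\kappa\,|\det\hat C|\,|\Pi|^4\ t^{\sum_{i<j}2p_{ij}}.$$
Now (1) follows from \eqref{total}, \eqref{kappadouble} and \eqref{Chat}.

For (3), let $Q\in X^+$. If $P\in X^+$, then $\wt\xi\to\xi$ by \eqref{sides}. If $P\in X^-$, then $1/\hat y_\chi(P)=O(t^{\nu_\chi})$ and
$$\frac{dx_1}{x_1-x_2}=-\frac{dx_1'}{x_1'(1-tx_1'x_2)},$$
so that $\wt\xi=O(t)$. The periods of $\wt\xi(\cdot,Q)$ along the $c_\sigma$ tend to $0$, because $\xi(\cdot,Q)$ is holomorphic on $Z_\infty$. Formula \eqref{B} and part (2) now give (3) for $Q\in X^+$. Exchanging $x$ with $x'$ and $\chi$ with $\bar\chi$ gives it for $Q\in X^-$.
\end{proof}

Let $s=\max(r,1)$. For $s$-tuples $P,Q$ of points of $X$ define
$$\Phi(P,Q)=\begin{cases}n^{-r}\det\big(\eta_k^*(P_l)\big)\det\big(\eta_k(Q_l)\big)&\text{if }r\geq1,\\ S_\beta(P_1,Q_1)&\text{if }r=0.\end{cases}$$
In both cases the divisor of $\Phi$ is equivalent to $K_X-D_\beta$ in $P_1$, and to $D_\beta$ in $Q_1$. Choose small discs $U_1,\dots,U_s\subset X$ around general points, with disjoint images under $x$, so that $\Phi\neq0$ whenever $P_k,Q_k$ are distinct points of $U_k$. Take such tuples $P,Q$ in $X^+$, and such tuples $P',Q'$ in $X^-$. Half differentials are evaluated in the coordinate $x$ on $X^+$, and in the coordinate $x'$ on $X^-$.

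\begin{lem}\label{determinant}
Let $M$ be the $2s\times2s$ matrix of values of $S[\wt e]$, with rows indexed by $P,P'$ and columns by $Q,Q'$. Then
$$|\det M|\sim t^{-\varrho}\,|\Phi(P,Q)\,\Phi(Q',P')|.$$
\end{lem}
\begin{proof}
Proposition \ref{szegoprop} applies to the double, and we substitute \eqref{sides} into it. A change of branch multiplies a row or a column of $M$ by a number of modulus one, so we ignore such factors. The diagonal blocks $M_{11}$ and $M_{22}$ converge, their entries tending to $S_\beta(P_k,Q_l)$ and $S_\beta(Q_l',P_k')$.

For the other two blocks we use
$$\frac{\sqrt{dx_2}}{x_1-x_2}=\frac{\pm\ii\sqrt t\,\sqrt{dx_2'}}{1-tx_1x_2'}$$
and expand the geometric series. The entries of $M_{12}$ and $M_{21}$ are, respectively,
\begin{gather*}
\frac{\pm\ii}n\sum_\chi\sum_{h\geq0}t^{h+\frac12-\rho_\chi}\,\big[x^h\varphi_\chi^*F_\chi(tx)\big](P_k)\,\big[x'^h\varphi_\chi^*F_\chi(tx')\big](Q'_l),\\
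\frac{\pm\ii}n\sum_\chi\sum_{h\geq0}t^{h+\frac12+\rho_\chi}\,\big[x'^h\varphi_\chi/F_\chi(tx')\big](P_k')\,\big[x^h\varphi_\chi/F_\chi(tx)\big](Q_l).
\end{gather*}
If $r=0$ these are $O(t^{1/2})$, and the lemma follows.

Let $r\geq1$. In the first sum the negative powers of $t$ occur exactly for $0\leq h<\rho_\chi$. These pairs $(\chi,h)$ index the basis $\eta^*$ of Proposition \ref{sections}. Hence
$$M_{12}=\frac{\pm\ii}n\,V_t\Lambda_tV_t'+O(t^{1/2}),$$
where $V_t$ and $V_t'$ tend to the invertible matrices $(\eta_l^*(P_k))$ and $(\eta_k^*(Q_l'))$, and $\Lambda_t$ is diagonal with entries $t^{h+\frac12-\rho_\chi}$. As $\Lambda_t^{-1}=O(t^{1/2})$, we get $M_{12}^{-1}=O(t^{1/2})$ and
$$|\det M_{12}|\sim n^{-r}\,\big|\det(\eta_k^*(P_l))\det(\eta^*_k(Q'_l))\big|\ t^{-\frac12\sum_{\rho_\chi>0}\rho_\chi^2}.$$
The same holds for $M_{21}$, with the basis $\eta$, the points $P',Q$, and the characters with $\rho_\chi<0$. It remains to note that
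$$\det M=\pm\det M_{12}\,\det M_{21}\,\det\big(I-M_{21}^{-1}M_{22}M_{12}^{-1}M_{11}\big),$$
and that the last factor tends to $1$.
\end{proof}

\begin{prop}\label{finite}
For distinct $P_k,Q_k\in U_k$ and $w=\sum_k\int_{Q_k}^{P_k}v$ we have
$$|\theta[e](w)\,\EE(P,Q)|=\sqrt{\kappa|\det C|}\ |\Pi|\ |\Phi(P,Q)|.$$
\end{prop}
\begin{proof}
Apply Fay's identity \eqref{fay} on $\wt X$ to the tuples $(P,P')$ and $(Q,Q')$. By Lemma \ref{split}(1) and Lemma \ref{determinant}, the powers of $t$ on the right cancel, and the modulus of the right side has a non zero limit. By \eqref{prime} and Lemma \ref{split}(3), the factor $\wt\EE$ on the left tends to $\pm\EE(P,Q)\EE(P',Q')$. So the modulus of the theta factor on the left has a non zero limit.

The characteristic of $\wt X$ is independent of $t$ by Lemma \ref{welldef}. By Lemma \ref{split}(2) and Lemma \ref{limit}, the components of $\wt e\,'$ belonging to the $c_\sigma$ must be integers, and we may take them to be zero. The theta factor then tends to $\theta[e_+](w)\,\theta[e_-](w')$. Here $w'=\sum_k\int_{Q'_k}^{P'_k}v$, and $e_\pm$ are characteristics on $X$ that do not depend on the points. We obtain
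\begin{equation}\label{product}
\big|\theta[e_+](w)\EE(P,Q)\big|\,\big|\theta[e_-](w')\EE(P',Q')\big|=\kappa|\det C|\,|\Pi|^2\,\big|\Phi(P,Q)\Phi(Q',P')\big|.
\end{equation}

To identify $e_+$, fix all the points except $P_1$. Holomorphic functions with proportional moduli are proportional. So $\theta[e_+](w)\EE(P,Q)$ is a non zero constant multiple of $\Phi(P,Q)$, first for $P_1\in U_1$ and then, by continuation, on all of $X$. Comparing the classes of their divisors by Lemma \ref{class}, we get $e_+=e$ in the Jacobian. Varying $P_1'$ instead shows that $e_-=u(K_X-D_\beta)+K=-e$.

Now take $P'=Q$ and $Q'=P$ in \eqref{product}. Since $\theta[-e](-w)=\theta[e](w)$ and $\EE(Q,P)=\pm\EE(P,Q)$, the result is the square of the required identity.
\end{proof}

For special $D_\beta$, the proportionality of $\theta[e](w)\EE$ and $\Phi$ is classical (compare \cite{Fa2}). The point of the proposition is the value of the factor.

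\begin{proof}[Proof of Theorem \ref{main}]
In Proposition \ref{finite} take $x(P_k)=x(Q_k)+\delta$ and let $\delta\to0$. By \eqref{prime}, $|\EE|\sim|\delta|^{-s}$. If $r=0$, then $|\Phi|\sim|\delta|^{-1}$, and comparison with \eqref{alpha} gives $|\alpha|^2=\kappa$. If $r\geq1$, then $\langle\omega,w\rangle=\delta\sum_k(\omega/dx)(Q_k)+O(\delta^2)$ for every holomorphic $\omega$. Hence
$$n^{-r}\det H(w)\sim\delta^r\,n^{-r}\det\big(\eta_k(Q_l)\big)\det\big(\eta_k^*(Q_l)\big)=\delta^r\,\Phi(Q,Q),$$
and comparison with \eqref{alpha} again gives $|\alpha|^2=\kappa$.

So the holomorphic function $\alpha^{8N^2}$ of Lemma \ref{welldef} has constant modulus, and is therefore constant. We show that it is real. Take the complex conjugate surface, with the function $\bar x$, with the inverse action of $A$, and with the homology basis $a_j,-b_j$. This is the cover with the same $\sigma_i$ and $\beta_i$, branched at the $\bar\lambda_i$. On it, $C$, $\Pi$ and the coefficients of $H$ are replaced by their conjugates, $\tau$ by $-\bar\tau$, and $(e',e'')$ by $(-e',e'')$. The series for $\theta$ shows that the Taylor coefficients of $\theta[e]$ are conjugated as well. Thus $\alpha$ is replaced by $\bar\alpha$, and the constant $\alpha^{8N^2}$ equals its own conjugate. It follows that
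$$\alpha^{16N^2}=|\alpha|^{16N^2}=\kappa^{8N^2}.$$
In view of \eqref{alpha}, this is the assertion of the theorem.
\end{proof}

\begin{thebibliography}{ACGH}
\bibitem[Ac]{Ac} R. D. M. Accola, \emph{On cyclic trigonal Riemann surfaces I}, Trans. Amer. Math. Soc. 283 (1984), 423--449.
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem[Be]{Be} J. Bernatska, \emph{General derivative Thomae formula for singular half-periods}, arXiv:1904.09333.
\bibitem[BR]{BR} M. Bershadsky and A. Radul, \emph{Fermionic fields on $Z_N$-curves}, Comm. Math. Phys. 116 (1988), 689--700.
\bibitem[EG]{EG} V. Enolski and T. Grava, \emph{Thomae type formulae for singular $Z_N$ curves}, Lett. Math. Phys. 76 (2006), 187--214.
\bibitem[EKZ]{EKZ} V. Enolski, Y. Kopeliovich and S. Zemel, \emph{Thomae's derivative formulae for trigonal curves}, arXiv:1810.06031.
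\bibitem[Fa]{Fa} J. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem[Fa2]{Fa2} J. Fay, \emph{On the even-order vanishing of Jacobian theta functions}, Duke Math. J. 51 (1984), 109--132.
\bibitem[FZ]{FZ} H. Farkas and S. Zemel, \emph{Generalizations of Thomae's Formula for $Z_n$ Curves}, Springer, 2011.
\bibitem[GT]{GT} G. Gonz\'alez-Diez and D. Torres-Teigell, \emph{$Z_N$-curves possessing no Thomae formulae of Bershadsky--Radul type}, Lett. Math. Phys. 98 (2011), 193--205.
\bibitem[Ig]{Ig} J. Igusa, \emph{Theta Functions}, Springer, 1972.
\bibitem[Ke]{Ke} G. Kempf, \emph{On the geometry of a theorem of Riemann}, Ann. of Math. 98 (1973), 178--185.
\bibitem[Ko]{Ko} Y. Kopeliovich, \emph{Thomae formula for general cyclic covers of $\mathbb{CP}^1$}, Lett. Math. Phys. 94 (2010), 313--333.
\bibitem[KZ]{KZ} Y. Kopeliovich and S. Zemel, \emph{Thomae formula for abelian covers of $\mathbb{CP}^1$}, Trans. Amer. Math. Soc. 372 (2019), 7025--7069.
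\bibitem[MT]{MT} K. Matsumoto and T. Terasoma, \emph{Degenerations of triple coverings and Thomae's formula}, arXiv:1001.4950.
\bibitem[Na]{Na} A. Nakayashiki, \emph{On the Thomae formula for $Z_N$ curves}, Publ. Res. Inst. Math. Sci. 33 (1997), 987--1015.
\bibitem[Nk]{Nk} R. Nakano, \emph{The constant in Thomae-type formulas for eight points on the complex projective line}, arXiv:2609.06439.
\bibitem[Ra]{Ra} H. E. Rauch, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math. 12 (1959), 543--560.
\bibitem[Th]{Th} J. Thomae, \emph{Beitrag zur Bestimmung von $\vartheta(0,0,\dots,0)$ durch die Klassenmoduln algebraischer Funktionen}, J. Reine Angew. Math. 71 (1870), 201--222.
\bibitem[Z]{Z} S. Zemel, \emph{Thomae formulae for general fully ramified $Z_n$ curves}, arXiv:1311.4717.
\end{thebibliography}
\end{document}
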